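\documentclass[10pt,draftcls,onecolumn]{IEEEtran}

\usepackage[noadjust]{cite}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}
\title{ARQ for Network Coding:\\ Bounding the Queue by Counting Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the main theorem of Sundararajan, Shah and M\'edard on the drop-when-seen algorithm: the sender's physical queue is never longer than the sum of the receivers' backlogs in degrees of freedom. The proof is one application of the fact that a homogeneous linear system with more unknowns than equations has a nonzero solution. It needs no echelon form, no count of seen packets and no auxiliary lemma, and it holds for every linear code over every field. The accompanying results are also proved in full. These are throughput optimality when the field size is at least the number of receivers, and an expected queue size of $O\left(\frac1{1-\rho}\right)$ at load factor $\rho$, against $\Omega\left(\frac1{(1-\rho)^2}\right)$ for the drop-when-decoded baseline.
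\end{abstract}

\section{Introduction}
On a single erasure link, Automatic Repeat reQuest (ARQ) makes queue management easy: the sender holds exactly the packets that the receiver lacks. On a broadcast link, full throughput calls for coding across packets, and this correspondence breaks down. A receiver may be one equation short of a long run of packets and still be unable to decode any of them. A sender that waits for decoding must then keep the whole run.

Sundararajan, Shah and M\'edard \cite{arq} removed this difficulty by changing what is acknowledged. A receiver has \emph{seen} a packet once it knows a linear combination in which that packet is the oldest one present. Their \emph{drop-when-seen} algorithm discards a packet as soon as every receiver has seen it. Their main theorem \cite[Theorem 4]{arq} states that the size $Q$ of the sender's queue then obeys
\begin{equation}\label{main}
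Q\le Q_1+\cdots+Q_n,
\end{equation}
where $Q_j$, the \emph{virtual queue}, is the number of degrees of freedom that receiver $j$ is missing.

The proof in \cite{arq} has three stages. It puts each receiver's knowledge in reduced row echelon form and shows that the seen packets are the pivot columns. It deduces that the number of seen packets is the dimension of that knowledge. It then combines the receivers through an inequality on intersections of sets. Each stage is elementary, but together they determine much more than (\ref{main}) asks for. Can the bound be obtained without finding out which packets a receiver has seen, or how many?

\subsection{Our contribution and its implications}
We show that it can, by reading \textbf{$Q$ as a number of unknowns and $Q_j$ as a number of equations}. The unknowns are the coefficients of a combination of the queued packets. Asking that receiver $j$ know this combination imposes $Q_j$ homogeneous equations. If (\ref{main}) failed, some nonzero combination would be known to everyone, and its oldest packet would already have been dropped. This is the entire argument. It appears as the proof of Theorem~\ref{mainthm}, which depends only on Definitions \ref{knowledge} and \ref{seeing} and the drop rule.

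\subsubsection{Example}
Table~\ref{example} shows two receivers over $\mathbb{F}_2$ after four arrivals. Each is missing one degree of freedom, so one equation decides whether it knows $\sum_k x_k\mathbf{p}_k$. Could the queue still contain $\mathbf{p}_2,\mathbf{p}_3$ and $\mathbf{p}_4$? With $x_1=0$ we have two equations in three unknowns, and they have the nonzero solution $\mathbf{p}_3+\mathbf{p}_4$. Both receivers have therefore seen $\mathbf{p}_3$, and it is gone. The actual queue is $\{\mathbf{p}_2,\mathbf{p}_4\}$, so (\ref{main}) can be tight when the code is arbitrary.

\begin{table}
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Receiver & Combinations received & Equation & Packets seen\\
\hline
A & $\mathbf{p}_1+\mathbf{p}_2,\ \mathbf{p}_2+\mathbf{p}_3,\ \mathbf{p}_3+\mathbf{p}_4$ & $x_1+x_2+x_3+x_4=0$ & $\mathbf{p}_1,\mathbf{p}_2,\mathbf{p}_3$\\
\hline
B & $\mathbf{p}_1,\ \mathbf{p}_3,\ \mathbf{p}_4$ & $x_2=0$ & $\mathbf{p}_1,\mathbf{p}_3,\mathbf{p}_4$\\
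\hline
\end{tabular}
\caption{One equation for each missing degree of freedom}\label{example}
\end{table}

\subsubsection{Implications of the new proof}
\begin{itemize}
\item The pivot theorem, its corollary on the number of seen packets and the set inequality \cite[Theorem 2, Corollary 2, Lemma 1]{arq} all drop out, and no lemma takes their place.
\item The bound is a consequence of the drop rule alone. It holds on every sample path, whatever the code, the field, the arrivals and the erasures.
\item The rest of \cite{arq} can also be proved without echelon forms. We do so in Theorems \ref{baseline} and \ref{coding} and Corollary~\ref{mean}, so that no result of that paper is assumed. We also record that its particular coding module gives $Q=\max_j Q_j$ (Theorem~\ref{maxthm}).
\end{itemize}

The model, the algorithms and the notion of seeing come from \cite{arq}. The idea closest to our proof is in \cite{itw,online}, by the same authors. There, (\ref{main}) is proved for a sender that stores a basis of a coset space of the knowledge common to all receivers, and \cite{online} presents drop-when-seen as a way of computing such a basis. The principle that the stored data should be independent of the common knowledge is thus theirs. Our step is to get this independence straight from the drop rule, by looking at the oldest packet of a single vector, so that no basis has to be constructed or maintained. For the coding module we keep the greedy argument of \cite{arq} and only remove its reliance on canonical ``witness'' vectors. According to \cite{online}, Larsson \cite{larsson} found a closely related module independently. Other constructions over fields of size at least $n$ are given in \cite{sung}, and the delivery delay of the scheme is studied in \cite{fu}.

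\section{The setup}\label{setup}
One sender serves $n$ receivers in slotted time, starting from an empty system. The packets $\mathbf{p}_1,\mathbf{p}_2,\ldots$ are vectors over $\mathbb{F}_q$, numbered in order of arrival. Each transmission is a linear combination of packets in the sender's queue, whose size we call $Q$. When $m$ packets have arrived, we identify $\sum_k x_k\mathbf{p}_k$ with $\mathbf{x}\in\mathbb{F}_q^m$. A new arrival appends a zero to every such vector.

\begin{definition}[Knowledge and virtual queue]\label{knowledge}
Receiver $j$ \emph{knows} the vectors in the span $V_j\subseteq\mathbb{F}_q^m$ of the combinations it has received. Its \emph{virtual queue} has size $Q_j:=m-\dim V_j$.
\end{definition}

\begin{definition}[Seeing a packet]\label{seeing}
The \emph{oldest packet} of a nonzero $\mathbf{x}$ is $\mathbf{p}_k$, where $k$ is the least index with $x_k\ne0$. Receiver $j$ has \emph{seen} $\mathbf{p}_k$ if $\mathbf{p}_k$ is the oldest packet of some nonzero $\mathbf{x}\in V_j$.
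\end{definition}

The definition in \cite{arq} also asks that $x_k=1$, which is only a rescaling.

\subsubsection*{Feedback and timing}
Within a slot, the order of events is arrival, transmission, error-free feedback, and removal of packets from the queue. We write $Q(t)$ and $Q_j(t)$ for the sizes at the end of slot $t$.

\subsubsection*{Arrivals and service}
The following assumptions are used only for statements about expected sizes. In each slot a packet arrives with probability $\lambda$, and each receiver gets the transmission with probability $\mu$. All these events are independent. We take $0<\lambda<\mu<1$ (if $\mu=1$, no backlog need form) and set $\rho:=\lambda/\mu$.

A code has the \emph{innovation guarantee property} if the transmitted vector lies outside $V_j$ whenever $Q_j>0$. In that case $Q_j(t)$ is a birth--death chain. It steps up with probability $a:=\lambda(1-\mu)$ and, when positive, steps down with probability $b:=\mu(1-\lambda)$. Put $\alpha:=a/b<1$. Detailed balance gives the stationary law $\pi_k=(1-\alpha)\alpha^k$. At every finite time,
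\begin{equation}\label{tail}
\mathbb{P}[Q_j(t)\ge k]\le\alpha^k\qquad(k\ge0).
\end{equation}
This is clear if $t=0$ or $k=0$. Otherwise, by induction on $t$, the left side is at most $a\alpha^{k-1}+(1-a-b)\alpha^k+b\alpha^{k+1}=\alpha^k$. Summing over $k\ge1$ gives
\begin{equation}\label{vq}
\mathbb{E}[Q_j(t)]\le\frac{\alpha}{1-\alpha}=\frac{(1-\mu)\rho}{1-\rho},
\end{equation}
with equality in steady state.

\section{Algorithm 1 -- Drop when decoded}
This section supplies the point of comparison and is not used later. We adopt the model of the baseline in \cite{arq}. The innovation guarantee property is assumed, and a receiver is credited with decoding only when its virtual queue empties. A packet therefore stays at the sender until every virtual queue has been empty since its arrival.

Each up-step of $Q_1$ is caused by an arrival. Hence $Q$ is at least the number $N$ of up-steps that $Q_1$ has made since it was last zero. A stationary birth--death chain has the same law when time is reversed \cite[Ch.~1]{kelly}. In steady state, $N$ is thus distributed as the number of down-steps that the chain makes in reaching zero from a state drawn from $\pi$.

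Let $h$ be the mean number of down-steps in a passage from $k$ to $k-1$. It is the same for all $k\ge1$, and it is finite by positive recurrence. The first move either completes the passage or leaves two such passages to be made. So $(a+b)h=b+2ah$, that is, $h=1/(1-\alpha)$. It follows that
\[
\mathbb{E}[Q]\ge\mathbb{E}[N]=h\,\mathbb{E}[Q_1]=\frac{\alpha}{(1-\alpha)^2}=\frac{(1-\lambda)(1-\mu)\rho}{(1-\rho)^2}.
\]
We have recovered \cite[Theorem 1]{arq}.

\begin{theorem}\label{baseline}
\it Let $\rho\to1^-$ with either $\lambda$ or $\mu$ fixed in $(0,1)$. Under Algorithm 1, the steady state mean of $Q$ is $\Omega\left(\frac1{(1-\rho)^2}\right)$.
\end{theorem}

\section{Algorithm 2 -- Drop when seen}
The algorithm consists of a drop rule and a coding module. The rule controls the physical queue in terms of the virtual queues, and the module keeps the virtual queues short. The two can be analyzed separately.

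\subsection{The formal description of the algorithm}
\noindent{\it The drop rule:} At the end of each slot, remove from the queue the packets that all $n$ receivers have seen.

\noindent{\it The coding module:} For each receiver $j$ that has an unseen packet, let $u_j$ be the index of its oldest one. Start from $\mathbf{g}=\mathbf{0}$, and for each distinct value $u$ among the $u_j$, in increasing order, do the following.
\begin{enumerate}
\item For every $j$ with $u_j=u$, take a vector $\mathbf{y}_j\in V_j$ that agrees with $\mathbf{g}$ in coordinates $1,\ldots,u-1$.
\item Set $g_u$ to a value different from coordinate $u$ of each of these $\mathbf{y}_j$.
\end{enumerate}
Then transmit $\mathbf{g}$. It involves at most $n$ packets, all of which are still in the queue.

The value that receiver $j$ forbids in step 2 does not depend on the choice of $\mathbf{y}_j$. Indeed, if two choices differed in coordinate $u$, their difference would show that $j$ has seen $\mathbf{p}_u$. The sum of witnesses used in \cite{arq} is one valid choice, so this is the same module. The next statement is \cite[Theorem 3]{arq}.

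\begin{theorem}\label{coding}
\it If $q\ge n$, the coding module can always be carried out. Every receiver with $Q_j>0$ sees its oldest unseen packet on receiving $\mathbf{g}$, and the innovation guarantee property holds.
\end{theorem}

\begin{IEEEproof}
If $j$ has seen $\mathbf{p}_1,\ldots,\mathbf{p}_k$, it knows $k$ vectors whose first $k$ coordinates form an invertible triangular matrix. So it knows a vector with any prescribed first $k$ coordinates. With $k=u-1$, this provides $\mathbf{y}_j$. With $k=m$, it shows that a receiver with $Q_j>0$ has an unseen packet.

At the first value of $u$ we may take each $\mathbf{y}_j=\mathbf{0}$, so only $0$ is forbidden. At a later value, at most $n-1<q$ receivers take part, and each forbids one element. Thus step 2 is always possible. Subsequent steps leave coordinates $1,\ldots,u$ alone, so the oldest packet of $\mathbf{g}-\mathbf{y}_j$ is $\mathbf{p}_{u_j}$. Receiver $j$ sees this packet once it has $\mathbf{g}$. As it had not seen the packet before, $\mathbf{g}\notin V_j$.
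\end{IEEEproof}

\subsection{Bounding the physical queue by the virtual queues}
We come to the main theorem, \cite[Theorem 4]{arq}.

\begin{theorem}[Main theorem]\label{mainthm}
\it Under the drop rule, with any linear code over any field, $Q\le Q_1+\cdots+Q_n$ at the end of every slot. In particular, this holds for Algorithm 2.
\end{theorem}

\begin{IEEEproof}
The space $V_j$ has codimension $Q_j$, so it is the solution set of $Q_j$ homogeneous linear equations. If $Q>Q_1+\cdots+Q_n$, then some nonzero combination $\mathbf{x}$ of the $Q$ queued packets satisfies the equations of all the receivers, since there are more unknowns than equations. Every receiver knows $\mathbf{x}$, and so has seen its oldest packet. That packet cannot still be in the queue, a contradiction.
\end{IEEEproof}

Theorem~\ref{coding} makes (\ref{vq}) available, and taking expectations in Theorem~\ref{mainthm} yields \cite[Corollary 3]{arq}.

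\begin{corollary}\label{mean}
\it Under Algorithm 2 with $q\ge n$, we have $\mathbb{E}[Q(t)]\le n(1-\mu)\rho/(1-\rho)$ for every $t$. The steady state mean of $Q$ is therefore $O\left(\frac1{1-\rho}\right)$.
\end{corollary}

\begin{remark}
In \cite{arq} the drop rule is implemented with one reduced echelon matrix $B_j$ per receiver, whose columns are the queued packets. A received vector is added as a row. A column that has a pivot in every $B_j$ is deleted, along with its pivot rows and its packet. The proof applies equally to this implementation. The row space of $B_j$ always consists of the combinations of queued packets that $j$ knows: transmissions involve only queued packets, and a deletion retains exactly the vectors that vanish on the deleted columns. So $\mathbf{x}$ lies in every row space, and its first nonzero entry is in a pivot column of every $B_j$. That column would have been deleted.
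\end{remark}

\subsection{The exact size of the physical queue}
It is observed in \cite{arq} that the coding module makes receivers see packets in order. This has the following consequence, which improves the factor $n$ in Corollary~\ref{mean} to a logarithm.

\begin{theorem}\label{maxthm}
\it Under Algorithm 2 with $q\ge n$, for every $t$,
\[
Q(t)=\max_j Q_j(t)\qquad\text{and}\qquad\mathbb{E}[Q(t)]\le\frac{(1-\lambda)(1+\ln n)}{1-\rho}.
\]
\end{theorem}

\begin{IEEEproof}
By Theorem~\ref{coding}, each unit increase in $\dim V_j$ makes receiver $j$ see its oldest unseen packet. Hence $j$ has seen the first $\dim V_j$ packets. It has seen no others, because vectors with distinct oldest packets are linearly independent. Its unseen packets are thus the $Q_j$ newest ones, and the queue is the union of these nested sets. Finally, (\ref{tail}) and the union bound give
\[
\mathbb{E}[Q(t)]\le\sum_{k\ge1}\min(1,n\alpha^k)\le\int_0^\infty\min(1,n\alpha^s)\,ds=\frac{1+\ln n}{\ln(1/\alpha)},
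\]
and $\ln(1/\alpha)\ge1-\alpha=(1-\rho)/(1-\lambda)$.
\end{IEEEproof}

\section{Conclusions and Extensions}
The queue bound for drop-when-seen follows from comparing a number of unknowns with a number of equations. Together with Theorems \ref{baseline} and \ref{coding}, it gives the separation between the two drop policies found in \cite{arq}.

The proof of Theorem~\ref{mainthm} treats the $V_j$ as arbitrary subspaces. It therefore also covers receivers with unequal or correlated channels, and receivers that obtain linear combinations from other sources, provided the drop rule is applied to their current knowledge.

\end{document}
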